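\documentclass[11pt, reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{innercustomass}{Assumption}
\newenvironment{customass}[1]
  {\renewcommand\theinnercustomass{#1}\innercustomass}
  {\endinnercustomass}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title[Unequal sharing of parasites]{Unequal sharing of parasites and survival of a cell population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider dividing cells that carry parasites. The parasite load follows a diffusion with positive jumps and may kill the cell. Marguet and Smadi conjectured that the cell population always benefits from a more unequal sharing of the parasites at division. We prove that the probability of survival is increasing in the sharing law, for the convex order, in two classes of models. The first contains all continuous-state branching processes in a Brownian environment, with logistic competition, constant influx and an affine death rate. There the survival probability turns out to be a completely monotone function of the initial load. In the second class, parasites at low load grow faster than cells divide. The diffusion coefficient is then general, and the death rate may be strictly convex. We also obtain the exact survival criterion in the setting of the conjecture, and show that the comparison fails for slow parasites with a convex death rate, and for survival up to a fixed time.
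\end{abstract}

\maketitle

\section*{Introduction}

A dividing cell passes its parasites, or its damaged proteins, to its two daughters. If it shares them unequally, one daughter is relieved and the other is put at greater risk. We ask whether this trade makes the population more likely to survive.

Branching models of this situation go back to Kimmel \cite{Kimmel} and Bansaye \cite{B08}. Bansaye and Tran \cite{BT11} introduced a version with a continuous load, and Marguet and Smadi \cite{MS20,MS22,MS23} added jumps, nonlinear coefficients and the death of cells. For parasites which kill their host by exploding, they found the asymptotics of the mean number of living cells. They conjectured that a more unequal sharing is always beneficial (\cite[Section 2.1.1]{MS20}, and again \cite[Section 3.2]{MS23}). In support of this, they proved in \cite{MS23} that equal sharing gives the lowest threshold for the divergence of the mean, and that two-point laws give the lowest threshold when the mean of the smaller share is fixed. The same question has been studied for the Malthusian growth rate in models of ageing \cite{ES07,LMA19,PT23}. The lesson of \cite{LMA19} is that the answer depends on the curvature of the cost of damage, a convex cost favouring equal sharing.

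These comparisons concern first moments, which solve linear equations. The probability of survival $u(x)$, starting from one cell with load $x$, solves a nonlinear and nonlocal equation, and to our knowledge no comparison was known for it. We prove that it increases when the sharing law increases in the convex order (Theorem \ref{thm:comp}). This holds in the setting of the conjecture, where we also compare the mean numbers of cells at every time. It extends to a large family of nonlinear dynamics, and the second sharing law may depend on the load. If the parasites at low load grow faster than the cells divide, it holds even for a quadratic death rate, or for cells that burst at a given load. For slower parasites and a strictly convex death rate, unequal sharing can be harmful (Proposition \ref{prop:slow}), so the conjecture is false without some restriction on the model.

The comparison follows from the convexity of $u$, and this convexity is the main difficulty. For linear problems one shows that the semigroup propagates convexity, as in \cite{ET07}. That method is not available here: the probability of survival up to a time $t$ need not be convex in $x$, and it can decrease under a more unequal sharing (Proposition \ref{prop:finite}). We therefore work directly with the stationary equation. In the first class of models we seek $u$ as the Laplace transform of a measure, using the duality of generators known from \cite{F19,FV24,FV25}. The evolution equation for this measure does not preserve positivity. However, the net effect of divisions is a flux of mass that is always directed towards $0$, and this gives a positive stationary solution. In the second class we divide the equation by $x$ and find that the division term points into the cone of convex functions. In both cases we conclude by a finite-dimensional fixed point argument and a passage to the limit.

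Section \ref{sec:model} describes the model. The convexity and comparison theorems are stated in Section \ref{sec:main}. Section \ref{sec:limits} contains the survival criterion and the two counterexamples. In Section \ref{sec:fp} we characterize the survival probability by a fixed point equation, and Section \ref{sec:proofs} contains the remaining proofs.\\

Throughout, $\R_+=[0,\infty)$, $a^+=\max(a,0)$, $a^-=\max(-a,0)$ and $e_\lambda(x)=e^{-\lambda x}$. The letter $C$ denotes a finite constant that may change from line to line. Under $\P_x$, the process starts from a single cell with load $x$.

\section{Definition of the population process}\label{sec:model}

\subsection{Parasites dynamics in a cell}
Between divisions, the load solves the equation of \cite{MS20},
\begin{align}\label{eq:sde}
X_t=x+\int_0^tg(X_s)ds+\int_0^t\sqrt{2\sigma^2(X_s)}\,dB_s&+\int_0^t\int_0^{p(X_{s^-})}\int_0^\infty z\,\widetilde Q(ds,dy,dz)\\
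&+\int_0^t\int_0^{X_{s^-}}\int_0^\infty z\,Q'(ds,dy,dz),\nonumber
\end{align}
up to its explosion time $\zeta$. The Brownian motion $B$ and the Poisson measures $Q$ and $Q'$ are independent. The latter have intensities $ds\,dy\,\pi(dz)$ and $ds\,dy\,\rho(dz)$, and $\widetilde Q$ is compensated. We assume that
$$\int_0^\infty(z\wedge z^2)\pi(dz)+\int_0^\infty(z\wedge1)\rho(dz)<\infty .$$
We call $\rho$ \emph{stable} if $\int(1-e^{-\lambda z})\rho(dz)=c_0\lambda^\alpha$ with $c_0>0$ and $\alpha\in(0,1)$. This is the case considered in \cite{MS20}. The generator of $X$ is
\begin{align*}
\G_0f(x)=g(x)f'(x)+\sigma^2(x)f''(x)&+p(x)\int\big(f(x+z)-f(x)-zf'(x)\big)\pi(dz)\\
&+x\int\big(f(x+z)-f(x)\big)\rho(dz).
\end{align*}

\subsection{Cell division}
A cell with load $x$ divides at rate $rk(x)$, where $r>0$ and $k:\R_+\to(0,1]$ is continuous, with $k(0)=1$ and $\inf k>0$. Its daughters receive $\Theta x$ and $(1-\Theta)x$. The law $\kappa$ of $\Theta$, called the \emph{sharing law}, is carried by $(0,1)$ and symmetric about $1/2$.

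We say that $\tilde\kappa$ is \emph{more unequal} than $\kappa$, and write $\kappa\preceq\tilde\kappa$, if $\int f\,d\kappa\le\int f\,d\tilde\kappa$ for every bounded convex $f$. This holds in particular if $|\Theta-1/2|$ is stochastically larger under $\tilde\kappa$. The law $\kappa$ is always independent of the load, but we allow a second law $\tilde\kappa(x,\cdot)$ to depend on it. Quantities associated with $\tilde\kappa$ carry a tilde.

\subsection{Cell death}
A cell with load $x$ dies at rate $qk(x)+x\ell(x)$, where $q\ge0$ and $\ell\geq 0$ is continuous and nondecreasing. It also dies when its load explodes. We set
$$\G f(x)=\G_0f(x)-x\ell(x)f(x).$$

\subsection{Existence and uniqueness}
We assume that $g$, $\sigma^2$ and $p$ are locally Lipschitz, that $p$ is nondecreasing, and that $g(0)\ge0$ and $\sigma(0)=p(0)=0$. Then \eqref{eq:sde} has a unique nonnegative strong solution \cite[Theorem 1]{PP18}. The population is built generation by generation, with independent noises in different cells. The number $N_t$ of living cells is dominated by a Yule process of rate $r$. Our object of study is
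$$u(x)=\P_x(N_t>0\text{ for all }t\ge0).$$

\section{Role of the sharing law}\label{sec:main}

\subsection{Quadratic dynamics and affine death rate}

\begin{customass}{\bf QD}\label{QD}
We have $k\equiv1$, $\ell\equiv c\ge0$ and
$$g(x)=g_0+g_1x-g_2x^2,\qquad\sigma^2(x)=s_1x+s_2x^2,\qquad p(x)=p_1x+p_2x^2,$$
where $g_1\in\R$ and the other coefficients are nonnegative.
\end{customass}

This covers every continuous-state branching process in a Brownian environment, and in particular the model of the conjecture. The coefficient $g_2$ describes competition between parasites. The coefficient $g_0$ describes a constant influx, as in models of damage accumulation.

\begin{thm}\label{thm:CM}
Under Assumption \ref{QD}, there is a measure $\mu$ on $\R_+$, of mass at most $(1-q/r)^+$, such that
$$u(x)=\int_{\R_+}e^{-\lambda x}\mu(d\lambda),\qquad x>0.$$
\end{thm}

A mixture of exponentials is the response one expects from a target that a single successful parasite destroys. It is remarkable that a whole colony responds in this way, since all its lineages have to be killed.

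\subsection{Fast parasites}

In the next class, the coefficients are only subject to shape constraints.

\begin{customass}{\bf FG}\label{FG}
We have $g(x)=x\bar g(x)$ and $p(x)=x\bar p(x)$, with $\bar g$ and $\bar p$ continuous on $\R_+$. Moreover:
\begin{enumerate}[label=\roman*)]
\item $\bar g$ and $\ell$ are concave, $\bar p$ is convex and nondecreasing, and $k$ is convex and nonincreasing;
\item $\sigma(x)>0$ for all $x>0$;
\item $\bar g(0)-\bar p(0)\int z\,\pi(dz)>r$, with the convention $0\cdot\infty=0$.
\end{enumerate}
\end{customass}

There is no shape condition on $\sigma$. The assumption allows exponential and logistic growth, the death rates $q+x^\beta$ for $1\le\beta\le2$ (with $k\equiv1$), and parasites that slow down division.

\begin{thm}\label{thm:conv}
Under Assumption \ref{FG}, the function $u$ is nonincreasing and convex.
\end{thm}

\subsection{Comparison of sharing laws}

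We can now state the main result.

\begin{thm}\label{thm:comp}
Suppose that Assumption \ref{QD} or Assumption \ref{FG} holds, and that $\kappa\preceq\tilde\kappa(x,\cdot)$ for every $x$.
\begin{itemize}
\item[i)] We have $\tilde u(x)\ge u(x)$ for every $x\geq 0$. If instead $\tilde\kappa(x,\cdot)\preceq\kappa$ for every $x$, then $\tilde u\le u$.
\item[ii)] If $\tilde\kappa(x,\cdot)\neq\kappa$ for every $x>0$, and $u$ is not constant on $(0,\infty)$, then $\tilde u(x)>u(x)$ for every $x>0$.
\item[iii)] Under Assumption \ref{QD}, $\tilde\E_x[N_t]\ge\E_x[N_t]$ for all $x,t\ge0$.
\end{itemize}
\end{thm}

Thus equal sharing minimizes the survival probability among all load-dependent strategies. If a cell may choose among several sharing laws, one of which is more unequal than all the others, then it is optimal to use that law at every load.

The result persists for an extreme form of convex death rate. It then applies, for instance, to a branching random walk with an absorbing barrier, namely the logarithms of the loads when $\bar g$ and $\sigma(x)/x$ are constant.

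\begin{prop}\label{prop:lysis}
Suppose that Assumption \ref{FG} holds with $p=0$, $\rho=0$, $\ell=0$ and $\bar g$ nondecreasing, and that each cell dies when its load reaches a level $K>0$. Then Theorem \ref{thm:conv} and points i) and ii) of Theorem \ref{thm:comp} hold on $[0,K)$.
\end{prop}

\section{Survival criterion and limits of the comparison}\label{sec:limits}

In this section we take $k\equiv1$, $p=0$, $g(x)=gx$ and $\sigma(x)=\sigma x$.

\subsection{Survival criterion}
Following \cite{MS20}, let
$$\hat\kappa(\lambda)=\lambda(g-\sigma^2)+\lambda^2\sigma^2+2r\big(\E[\Theta^\lambda]-1\big)\in(-\infty,\infty],\qquad\gamma=r-q+\inf_{\lambda\le0}\hat\kappa(\lambda).$$
For stable $\rho$ and $\ell=0$, the condition $\gamma>0$ is the one found in \cite[Corollary 2.2]{MS20} for the divergence of $\E_x[N_t]$. It is in fact the exact condition for survival.

\begin{prop}\label{prop:crit}
Assume that $\ell\equiv c$, and that $c>0$ or $\rho$ is stable. If $\gamma>0$, then $u(x)>0$ for all $x>0$. If $\gamma\le0$, then $u(x)=0$ for all $x>0$.
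\end{prop}

The monotonicity of $\gamma$ in $\kappa$ is immediate, since $\theta\mapsto\theta^\lambda$ is convex for $\lambda\le0$. Theorem \ref{thm:comp} adds that the probability of survival is strictly monotone throughout the phase $\gamma>0$, including where $\gamma=r-q$ does not depend on $\kappa$.

\subsection{Slow parasites}
The constant $r$ in Assumption \ref{FG} iii) cannot be lowered.

\begin{prop}\label{prop:slow}
Let $0\le g<r$, $\sigma>0$ and $\rho=0$. Choose $\beta\in(1,2]$ and $q$ such that
$$\gamma_0:=\beta g+\beta(\beta-1)\sigma^2<q<r,$$
and take the death rate $q+x^\beta$. Then
$$1-\frac qr-u(x)\sim\frac{(1-q/r)\,x^\beta}{r+q-\gamma_0-2q\E[\Theta^\beta]},\qquad x\to0.$$
Hence, if $\tilde\kappa\neq\kappa$ is load-independent and more unequal than $\kappa$, then $\tilde u(x)<u(x)$ for all small $x>0$.
\end{prop}

We do not treat the boundary case $g=r$.

\subsection{Finite time horizon}
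Theorem \ref{thm:comp} does not come from a stochastic ordering of the extinction times, even in the model of the conjecture.

\begin{prop}\label{prop:finite}
Take $r=1$, $q=\sigma=0$ and $\ell=0$. There exist $g,x>0$, a stable $\rho$ and load-independent sharing laws $\kappa\preceq\tilde\kappa$ such that $\tilde\P_x(N_3>0)<\P_x(N_3>0)$.
\end{prop}

\section{Fixed point equation}\label{sec:fp}

\subsection{Marking the cells}
The equation for $u$ has several solutions, so we perturb it. For $\delta>0$, mark each living cell at rate $\delta k(x)$, and let $u_\delta(x)$ be the probability that at least one mark occurs. For $\omega>0$, set
$$A_t=\int_0^t\big(\omega k(X_s)+X_s\ell(X_s)\big)ds,\qquad R_\omega f(x)=\E_x\Big[\int_0^\zeta e^{-A_t}k(X_t)f(X_t)dt\Big],$$
and let
$$Sf(x)=1-\int\big(1-f(\theta x)\big)\big(1-f((1-\theta)x)\big)\kappa(d\theta).$$
From now on $\omega=r+q+\delta$, unless stated otherwise, and $Tf=R_\omega(\delta+rSf)$. The map $T$ is order-preserving on measurable functions $\R_+\to[0,1]$. Let $m_\delta$ be the solution in $(0,1]$ of
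\begin{equation}\label{eq:m}
\delta/m+r(2-m)=\omega .
\end{equation}
It tends to $(1-q/r)^+$ as $\delta\to0$, and
\begin{equation}\label{eq:m2}
\delta+r(2m-m^2)\ge\omega m\qquad\text{for }0\le m\le m_\delta .
\end{equation}

\begin{lemma}\label{lem:fp}
The following statements hold, also for a load-dependent sharing law.
\begin{itemize}
\item[i)] $Tu_\delta=u_\delta$, and $T^nf\to u_\delta$ for every measurable $f:\R_+\to[0,1]$.
\item[ii)] $u_\delta\downarrow u$ as $\delta\downarrow0$, and $u=rR_{r+q}Su$.
\item[iii)] If $\ell$ is replaced by $\ell+\eps$, the corresponding $u_\delta$ and $\E_x[N_t]$ increase to the original ones as $\eps\downarrow0$.
\end{itemize}
\end{lemma}

\begin{proof}
The two equations follow by conditioning on the first event in the life of the initial cell.

Select each cell of generation $n$ with probability $f(y)$, where $y$ is its load at birth. Then $T^nf(x)$ is the probability that a cell of a generation smaller than $n$ is marked, or that some cell is selected. So $|T^nf-u_\delta|$ is at most the probability that generation $n$ is reached with no mark in the earlier generations. Explore these generations one cell at a time. Each event which is a division or a mark is a division with conditional probability $r/(r+\delta)$. The bound is therefore at most $(r/(r+\delta))^n$, which proves i).

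Given the population, the number of marks is Poisson, with a parameter between $\delta(\inf k)\int N_tdt$ and $\delta\int N_tdt$. This integral is infinite exactly on survival, which proves ii).

For iii), add a killing at rate $\eps x$ to the original process. The integral of the load along the ancestral line of a given mark, or of a given living cell, is finite. So this line is spared with a probability tending to $1$.
\end{proof}

\subsection{From the generator to the fixed point}
No boundary condition at infinity is needed once $\ell(0)>0$. Under Assumption \ref{QD}, with $\Psi(\lambda)=\int(e^{-\lambda z}-1+\lambda z)\pi(dz)$, we have
\begin{equation}\label{eq:symbol}
\G e_\lambda(x)=\big(x^2\Sigma(\lambda)-x\phi(\lambda)-g_0\lambda\big)e^{-\lambda x},
\end{equation}
where
$$\Sigma(\lambda)=g_2\lambda+s_2\lambda^2+p_2\Psi(\lambda),\qquad\phi(\lambda)=c+g_1\lambda-s_1\lambda^2-p_1\Psi(\lambda)+\int(1-e^{-\lambda z})\rho(dz).$$
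These functions are continuous. They satisfy $\Sigma\ge0$, $\Sigma(0)=0$, $\phi(0)\ge0$ and $\Sigma+|\phi|\le C(1+\lambda^2)$.

\begin{lemma}\label{lem:verif}
Suppose that Assumption \ref{QD} or \ref{FG} holds, with $\ell(0)>0$, and let $\omega>0$. Let $w$ and $f$ be bounded and continuous on $\R_+$. Assume that $w$ is convex, nonincreasing and $C^2$ on $(0,\infty)$, and that $\G w=k(\omega w-f)$ on $(0,\infty)$. Then $w=R_\omega f$ in each of the following cases:
\begin{itemize}
\item[a)] $g(0)=0$ and $\omega w(0)\le f(0)$;
\item[b)] Assumption \ref{QD} holds, and $w$ is the Laplace transform of a finite measure $\mu$ with a finite first moment.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau_n=\inf\{t:X_t\ge n\}$. Choose an increasing, concave and unbounded $C^2$ function $V\ge1$ with $\int_1^\infty Vd\rho<\infty$. Concavity gives $(1+x)V'(x)\le CV(x)$ and $V(x+z)-V(x)\le V(z)-V(0)$. Since $g(x)\le C(1+x^2)$, we get $\G_0V\le C(1+x)V$. Thus $V(X_t)\exp(-C\int_0^t(1+X_s)ds)$, stopped at $\tau_n$, is a supermartingale, and
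$$\P_x\Big(\tau_n\le t,\ \int_0^{\tau_n}X_sds\le a\Big)\le V(x)e^{C(t+a)}/V(n).$$
Hence $\int_0^\zeta X_sds=\infty$ almost surely on $\{\zeta<\infty\}$. It follows that $A_{\tau_n}\to\infty$ almost surely.

a) By convexity, $x|w'(x)|\le w(0)-w(x)\to0$ as $x\to0$. The terms of $\G w$ that involve $\sigma$ and $p$ are nonnegative, and the others are $O(x|w'(x)|+x)$. So $\liminf_{x\to0}\G w(x)\ge0$, which forces $\omega w(0)=f(0)$. As $0$ is absorbing, $w(0)=R_\omega f(0)$. For $x>0$, It\^o's formula gives
\begin{equation}\label{eq:dynkin}
w(x)=\E_x\Big[\int_0^\tau e^{-A_t}k(X_t)f(X_t)dt+e^{-A_\tau}w(X_\tau)\Big],
\end{equation}
where $\tau$ is the exit time of $(1/j,n)$. Let $n\to\infty$ and then $j\to\infty$. The last term vanishes in the limit unless $X$ hits $0$ at a finite time $\tau_0$. In that case it tends to $e^{-A_{\tau_0}}f(0)/\omega$, which is the contribution of $[\tau_0,\infty)$ to $R_\omega f$.

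b) By \eqref{eq:symbol}, $|\G e_\lambda(x)|\le C_n(1+\lambda)$ for $0\le x\le n$. So $x\mapsto\int\G e_\lambda(x)\mu(d\lambda)$ is continuous on $\R_+$, and it equals $\omega w-f$ at $0$ as well. We may integrate Dynkin's formula for $e_\lambda$ at time $\tau_n$ against $\mu$. This gives \eqref{eq:dynkin} with $\tau=\tau_n$, and we let $n\to\infty$.
\end{proof}

\subsection{A consequence of Brouwer's theorem}
We will use twice the following case of the theorem of Hartman and Stampacchia \cite{HS66}. Let $\Phi$ be a continuous map from the set of probability vectors in $\R^d$ to $\R^d$. Then there is a probability vector $\nu$ such that
\begin{equation}\label{eq:HS}
\Phi_i(\nu)=\max_j\Phi_j(\nu)\qquad\text{whenever }\nu_i>0 .
\end{equation}
Indeed, it suffices to take a fixed point of the map that sends $\nu$ to the projection of $\nu+\Phi(\nu)$ on the simplex.

\section{Proofs}\label{sec:proofs}

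\subsection{Proof of Theorem \ref{thm:CM}}

The following lemma is the source of positivity. It says that a birth and death chain can balance any downward flux that vanishes above the support of the measure.

\begin{lemma}\label{lem:flux}
Let $b_0,\dots,b_{M-1}>0$ and $d_1,\dots,d_M\ge0$. Let $J_0,\dots,J_{M-1}$ be nonnegative continuous functions of a probability $\nu$ on $\{0,\dots,M\}$. Assume that $J_i(\nu)=0$ whenever $\nu$ is carried by $\{0,\dots,i\}$. Then there is a probability $\nu$ such that
$$b_i\nu_i-d_{i+1}\nu_{i+1}=J_i(\nu),\qquad0\le i<M.$$
\end{lemma}

\begin{proof}
Let $\Phi_i(\nu)=J_i(\nu)+d_{i+1}\nu_{i+1}-b_i\nu_i$ for $i<M$, let $\Phi_M=0$, and take $\nu$ as in \eqref{eq:HS}. Let $j$ be the largest point of its support. If $j<M$, then $\Phi_j=-b_j\nu_j<\Phi_M$, which is impossible. Hence $j=M$ and $\max_i\Phi_i=0$. So $\Phi_i=0$ if $\nu_i>0$. If $\nu_i=0$, then $\Phi_i\ge0$ by definition, and again $\Phi_i=0$.
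\end{proof}

\begin{lemma}\label{lem:CM}
Under Assumption \ref{QD} with $c>0$, the function $u_\delta$ is, on $\R_+$, the Laplace transform of a measure of mass at most $m_\delta$.
\end{lemma}

\begin{proof}
\emph{Step 1: a discrete problem.} Let $h=1/n$, $M=n^2$ and $\lambda_i=ih$ for $0\le i\le M$. Put
$$b_i=1+\Sigma(\lambda_i)/h^2+\phi^+(\lambda_i)/h,\qquad d_i=\Sigma(\lambda_i)/h^2+\phi^-(\lambda_i)/h,$$
so that $d_0=0$. Let $\mathcal A_n$ be the generator of the chain on $\{\lambda_0,\dots,\lambda_M\}$ which moves up at rate $b_i\1_{\{i<M\}}$ and down at rate $d_i$. Fix $x>0$. Taylor's formula and the quadratic bound on $\Sigma$ and $\phi$ give
\begin{equation}\label{eq:consist}
\max_{0\le i\le M}\big|\mathcal A_ne_x(\lambda_i)-\big(x^2\Sigma(\lambda_i)-x\phi(\lambda_i)\big)e^{-x\lambda_i}\big|\longrightarrow0 .
\end{equation}
At $i=M$ this holds because both terms are $O(n^4e^{-xn})$.

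Given a probability $\nu$ on $\{0,\dots,M\}$, let $I,I'$ have law $\nu$ and let $\Theta$ have law $\kappa$, all three being independent. Set $I_1=\lfloor\Theta I\rfloor$ and $I_2=\lfloor\Theta I+(1-\Theta)I'\rfloor$. Then
\begin{equation}\label{eq:order}
I_1\le I\qquad\text{and}\qquad I_1\le I_2\le\max(I,I').
\end{equation}
Define $m=m(\nu)\in(0,m_\delta]$, a continuous function of $\nu$, by
\begin{equation}\label{eq:mnu}
\delta/m+r(2-m)=\omega+g_0\E[\lambda_I],
\end{equation}
and let
$$J_i(\nu)=\frac\delta m\P(I>i)+r(2-m)\P(I_1\le i<I)+rm\,\P(I_1\le i<I_2)+g_0\,\mathrm{Cov}\big(\lambda_I,\1_{\{I>i\}}\big).$$
All four terms are nonnegative, the last one being the covariance of two nondecreasing functions of $I$. By \eqref{eq:order}, they vanish if $\nu$ is carried by $\{0,\dots,i\}$. Let $\nu$ be given by Lemma \ref{lem:flux}.

Multiply the $i$-th equation by $f(\lambda_{i+1})-f(\lambda_i)$ and sum over $i$. Using \eqref{eq:order}, we obtain
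\begin{align*}
\E[\mathcal A_nf(\lambda_I)]={}&\frac\delta m\E[f(\lambda_I)-f(0)]+r(2-m)\E[f(\lambda_I)-f(\lambda_{I_1})]\\
&+rm\,\E[f(\lambda_{I_2})-f(\lambda_{I_1})]+g_0\,\mathrm{Cov}(\lambda_I,f(\lambda_I)).
\end{align*}
Let $\mu_n$ be $m$ times the law of $\lambda_I$. By \eqref{eq:mnu}, the last identity becomes
\begin{equation}\label{eq:weak}
\int\big(\mathcal A_nf(\lambda)-(g_0\lambda+\omega)f(\lambda)\big)\mu_n(d\lambda)+\delta f(0)+2rm\,\E[f(\lambda_{I_1})]-rm^2\E[f(\lambda_{I_2})]=0 .
\end{equation}
Equation \eqref{eq:mnu} also gives $g_0\int\lambda\,\mu_n(d\lambda)\le\delta+r$.

\emph{Step 2: passage to the limit.} Along a subsequence, $\mu_n$ converges vaguely on $\R_+$ to a measure $\mu$ of mass at most $m_\delta$. This measure has a finite first moment if $g_0>0$. Let $w_n$ and $w$ be the Laplace transforms of $\mu_n$ and $\mu$, so that $w_n\to w$ on $(0,\infty)$.

Take $f=e_x$ in \eqref{eq:weak}, with $x>0$. The last two terms add up to $rSw_n(x)+O(h)$, which tends to $rSw(x)$. By \eqref{eq:symbol}, the function $\lambda\mapsto\G e_\lambda(x)$ is continuous and vanishes at infinity. So, by \eqref{eq:consist}, the integral in \eqref{eq:weak} tends to $\G w(x)-\omega w(x)$. Hence
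$$\G w=\omega w-(\delta+rSw)\qquad\text{on }(0,\infty).$$
If $g_0>0$, case b) of Lemma \ref{lem:verif} applies. If $g_0=0$, case a) applies thanks to \eqref{eq:m2}. Thus $w=Tw$, and $w=u_\delta$ by Lemma \ref{lem:fp} i).
\end{proof}

By Lemma \ref{lem:fp}, $u$ is obtained from the functions of Lemma \ref{lem:CM} by two successive pointwise limits. Theorem \ref{thm:CM} follows from the continuity theorem for Laplace transforms. \qed

\subsection{Proof of Theorem \ref{thm:conv}}

If $r\le q$, the genealogy is dominated by a critical or subcritical Galton--Watson tree, and $u=0$ for every sharing law. So assume that $r>q$. Then $\delta/m_\delta\to0$, and we fix $\delta$ so small that, with $m=m_\delta$,
\begin{equation}\label{eq:fast}
\bar g(0)-\bar p(0)\int z\,\pi(dz)\ge r+\delta/m .
\end{equation}
For a function $w$, let $F_w(x)=(\delta+rSw(x)-\omega w(x))/x$.

\begin{lemma}\label{lem:F}
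Let $w:\R_+\to[0,m]$ be convex, nonincreasing and piecewise affine, with $w(0)=m$. Then $F_w$ is nonnegative and nonincreasing, and $F_w(0+)=(r+\delta/m)|w'(0)|$. Moreover, $F_w$ is convex on every interval on which $w$ is affine.
\end{lemma}

\begin{proof}
By linearity in $\kappa$, we may assume that $\Theta$ only takes the values $\theta$ and $1-\theta$. Write $a=\theta x$ and $b=(1-\theta)x$. By \eqref{eq:m},
\begin{align*}
F_w(x)={}&\frac\delta m\,\frac{m-w(x)}x+r\Big(1-\frac m2\Big)\frac{w(a)+w(b)-2w(x)}x\\
&+\frac r2\Big(w(a)\frac{m-w(b)}x+w(b)\frac{m-w(a)}x\Big).
\end{align*}
For $0\le s_1\le s_2$, the quotient $(w(s_1x)-w(s_2x))/x=\int_{s_1}^{s_2}|w'(sx)|ds$ is nonnegative and nonincreasing in $x$. This gives the first three claims.

To bound $-F_w'$ from below, keep only the derivatives of the factors $w(a)$ and $w(b)$ in the second line. Since $(m-w(b))/x\ge(1-\theta)|w'(b)|$ and $(m-w(a))/x\ge\theta|w'(a)|$, we get
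$$-F_w'(x)\ge r\theta(1-\theta)w'(a)w'(b).$$
On the other hand, in the sense of distributions,
\begin{align*}
(xF_w)''={}&r\theta^2w''(a)(1-w(b))+r(1-\theta)^2w''(b)(1-w(a))\\
&-2r\theta(1-\theta)w'(a)w'(b)-\omega w''(x).
\end{align*}
Therefore $xF_w''=(xF_w)''-2F_w'\ge-\omega w''$.
\end{proof}

\begin{lemma}\label{lem:conv}
Under Assumption \ref{FG}, with $\ell(0)>0$ and \eqref{eq:fast}, the function $u_\delta$ is convex and nonincreasing on $\R_+$.
\end{lemma}

\begin{proof}
\emph{Step 1: a discrete problem.} Let $h=1/n$, $M=n^2$ and $x_i=ih$. Consider the functions
$$w(x)=\nu_\infty+\sum_{j=1}^M\nu_j(x_j-x)^+,\qquad\nu_j,\nu_\infty\ge0,\qquad w(0)=m.$$
They form a simplex, with barycentric coordinates $\nu_jx_j/m$ and $\nu_\infty/m$. For $0\le x<y$, let
$$W(x,y)=-\bar g(x)-\ell(x)(y-x)+\bar p(x)\int(z-y+x)^+\pi(dz)-\int\big(z\wedge(y-x)\big)\rho(dz).$$
For $x>0$, this is $x^{-1}\G$ applied to $(y-\cdot)^+$ at the point $x$. By Assumption \ref{FG} i), each of the four terms is convex in $x\in[0,y)$. Set $W_{ij}=W(x_i,x_j)$ if $i<j$, $W_{ij}=0$ if $i>j$, and
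$$W_{jj}=\max\Big\{\frac{\sigma^2(x_j)}{hx_j},\ 2W_{j-1,j}-W_{j-2,j}\Big\},$$
the second entry being omitted if $j=1$. With this choice, the second difference of $i\mapsto W_{ij}$ is nonnegative at every $i\ge1$ other than $j$. For $0\le i\le M$, define
$$H_i=k(x_i)F_w(x_i)-\nu_\infty\ell(x_i)+\sum_{j=1}^M\nu_jW_{ij},$$
where $F_w(0)=F_w(0+)$. By Lemma \ref{lem:F}, the product $kF_w$ is nonnegative and nonincreasing, and it is convex wherever $w$ is affine. We deduce four facts.
\begin{itemize}
\item $H_0\le0$, by \eqref{eq:fast} and the identity $|w'(0)|=\sum_{j\le M}\nu_j$.
\item If $1\le i<M$ and $\nu_i=0$, then $H_{i+1}-2H_i+H_{i-1}\ge0$, because $w$ is affine on $[x_{i-1},x_{i+1}]$ and $\ell$ is concave.
\item If $\nu_M=0$, then $H_{M-1}\ge H_M$, because $kF_w$ and $-\ell$ are nonincreasing and $W_{M-1,M-1}\ge0$.
\item If $\nu_\infty=0$, then $H_M\ge0$.
\end{itemize}
Put $E_0=0$, $E_i=H_i$ for $1\le i\le M$, and $E_{M+1}=H_M$. Define
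$$\Phi_i=i(E_{i+1}-2E_i+E_{i-1})\quad(1\le i\le M),\qquad\Phi_\infty=E_M .$$
These coordinates add up to $0$. By the four facts, each is nonnegative when the corresponding $\nu$ vanishes. At a point given by \eqref{eq:HS}, they are therefore all nonnegative, hence all equal to $0$. We thus obtain a function $w_n$ of the simplex for which $H_1=\dots=H_M=0$.

\emph{Step 2: passage to the limit.} In this step, all estimates are uniform on compact subsets of $(0,\infty)$, and $w_n'$ is the right derivative. We have $2W_{j-1,j}-W_{j-2,j}=o(1/h)$, because $h\int_h^\infty z\,\pi(dz)\to0$. As $\sigma>0$, it follows that $W_{jj}=\sigma^2(x_j)/(hx_j)$ for large $n$. The equation $H_i=0$ then reads, at $x=x_i$,
\begin{equation}\label{eq:grid}
\frac{\sigma^2(x)}x\frac{\nu_i}h+\bar p(x)Y_n(x)=-\bar g(x)w_n'(x)+\ell(x)w_n(x)-k(x)F_{w_n}(x)-\int\big(w_n(x+z)-w_n(x)\big)\rho(dz),
\end{equation}
where $Y_n(x)=\int(w_n(x+z)-w_n(x)-zw_n'(x))\pi(dz)\ge0$.

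By convexity, $|w_n'(x)|\le1/x$, so the right-hand side of \eqref{eq:grid} is bounded. Hence $\nu_i\le Ch$. Recall that $\nu_i$ is the jump of $w_n'$ at $x_i$. Along a subsequence, $w_n$ and $w_n'$ thus converge locally uniformly to $w$ and $w'$, where $w$ is a convex nonincreasing $C^1$ function on $(0,\infty)$ with values in $[0,m]$. The bound on $\nu_i$ also shows that the integrand of $Y_n(x_i)$ is at most $C(z\wedge z^2)$.

By dominated convergence, all terms of \eqref{eq:grid} other than the first converge locally uniformly to continuous functions. So does $\nu_i/h$, and its limit is $w''$. Hence $w$ is $C^2$ and
$$\G w=k(\omega w-\delta-rSw)\qquad\text{on }(0,\infty).$$
Set $w(0)=w(0+)\le m$. By \eqref{eq:m2} and Lemma \ref{lem:verif} a), we have $w=Tw$. Thus $w=u_\delta$.
\end{proof}

Theorem \ref{thm:conv} now follows from points ii) and iii) of Lemma \ref{lem:fp}. \qed

\subsection{Proofs of the comparison results}

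\begin{proof}[Proof of Theorem \ref{thm:comp}]
Let $w:\R_+\to[0,1]$ be convex and nonincreasing. The function
\begin{equation}\label{eq:prod}
\theta\longmapsto\big(1-w(\theta x)\big)\big(1-w((1-\theta)x)\big)
\end{equation}
is a product of two nonnegative concave functions, one nondecreasing and the other nonincreasing. It is therefore concave, and $\tilde Sw\ge Sw$. It is strictly concave if $w$ is strictly decreasing on $(0,x]$.

i) Under Assumption \ref{FG} we may suppose that $r>q$. Assume first that $\ell(0)>0$ and that $\delta$ is small. By Lemma \ref{lem:CM} or \ref{lem:conv}, we have $\tilde Tu_\delta\ge Tu_\delta=u_\delta$. Iterating and using Lemma \ref{lem:fp} i), we get $\tilde u_\delta\ge u_\delta$. Points iii) and ii) of that lemma then give $\tilde u\ge u$ in general. The reverse statement is proved in the same way.

ii) As $u$ is convex, nonincreasing and not constant on $(0,\infty)$, it is strictly decreasing on some interval $(0,x_0)$. In particular, $u<1$ on $(0,\infty)$. We have
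$$\tilde u-u=rR_{r+q}(D_1+D_2),\qquad D_1=\tilde Su-Su\ge0,\qquad D_2=\tilde S\tilde u-\tilde Su\ge0 .$$
Two distinct laws that are ordered for $\preceq$ give different integrals to every bounded strictly convex function. So $D_1>0$ on $(0,x_0)$, by the strict concavity of \eqref{eq:prod}. Since $X$ is right-continuous, $\tilde u>u$ on $(0,x_0)$.

If $\tilde u>u$ on $(0,y)$, then $D_2>0$ on $(0,2y)$, because one daughter receives at most half of the load and $u<1$. Hence $\tilde u>u$ on $(0,2y)$, and we conclude by induction.

iii) By Lemma \ref{lem:fp} iii), we may assume that $c>0$. Let $\mathcal L$ be the cone of Laplace transforms of finite measures on $\R_+$. We claim that $R_\omega\mathcal L\subset\mathcal L$ for every $\omega>0$.

Fix $\lambda_*\ge0$. Start the chain with generator $\mathcal A_n$ from $h\lfloor\lambda_*/h\rfloor$, kill it at rate $\omega+g_0\lambda$, and let $\mu_n$ be its mean occupation measure. Then $\int(\omega+g_0\lambda)\mu_n(d\lambda)=1$. Moreover, \eqref{eq:weak} holds with its last three terms replaced by $f(h\lfloor\lambda_*/h\rfloor)$. Step 2 of the proof of Lemma \ref{lem:CM} gives $w\in\mathcal L$ with $\G w=\omega w-e_{\lambda_*}$ and $\omega w(0)\le1$. By Lemma \ref{lem:verif}, $w=R_\omega e_{\lambda_*}$, and the claim follows by integrating over $\lambda_*$.

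Let $Pf(x)=\int f(\theta x)\kappa(d\theta)$. For $a>r$, the resolvent of the first moment semigroup of the population is
$$G_a=\sum_{j\ge0}(2rR_{a+r+q}P)^jR_{a+r+q}.$$
Both $P$ and $R_{a+r+q}$ preserve $\mathcal L$, and $Pf\le\tilde Pf$ for $f\in\mathcal L$ by convexity. So $G_a$ preserves $\mathcal L$ and $G_af\le\tilde G_af$ for $f\in\mathcal L$. By induction, $G_a^n1\le\tilde G_a^n1$ for all $n$.

Now $a^nG_a^n1(x)$ is the integral of $s\mapsto\E_x[N_s]$ against the Gamma law with shape $n$ and rate $a$. Take $a=n/t$ and let $n\to\infty$. We get the inequality at every $t>0$ at which both means are continuous. As they are c\`adl\`ag, it holds for all $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lysis}]
Replace $\zeta$ by the hitting time of $K$. Points i) and ii) of Lemma \ref{lem:fp} are unchanged. Lemma \ref{lem:verif} a) holds on $[0,K)$ with $\ell=0$, provided that $w(K-)=0$, since this condition cancels the upper boundary term in \eqref{eq:dynkin}.

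In the proof of Lemma \ref{lem:conv}, take $h=K/(M+1)$ and replace the constant $\nu_\infty$ by the function $\nu_\infty(K-x)^+$. The term $-\nu_\infty\ell(x_i)$ of $H_i$ becomes $-\nu_\infty\bar g(x_i)$. The four facts still hold, because $\bar g$ is concave and nondecreasing, and $|w'(0)|=\nu_\infty+\sum_{j\le M}\nu_j$. The limit satisfies $w(x)\le m(1-x/K)$, so $w(K-)=0$ and $w=u_\delta$. The rest of the argument is unchanged.
\end{proof}

\subsection{Proofs of Section \ref{sec:limits}}

Write $\xi_t=(g-\sigma^2)t+\sqrt2\sigma B_t$, so that $X_t\ge xe^{\xi_t}$. We denote by $X_t^v$ the loads of the cells $v$ alive at time $t$.

\begin{proof}[Proof of Proposition \ref{prop:crit}]
We use the Many-to-One formula (see \cite[Section 5]{MS20})
$$\E_x\Big[\sum_vf(X_t^v)\Big]=e^{(r-q)t}\E_x\big[f(Y_t);\,Y\text{ is alive at time }t\big].$$
Here $Y$ follows \eqref{eq:sde}, is multiplied by independent copies of $\Theta$ at rate $2r$, and is killed at rate $cY$ and at explosion. We have $Y_t\ge xe^{L_t}$, where $L$ is the sum of $\xi$ and of the logarithms of these factors. The process $L$ is a L\'evy process with Laplace exponent $\hat\kappa$.

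Let $\zeta'$ be the time at which the parasites kill a cell that neither divides nor dies otherwise. Then
\begin{equation}\label{eq:lethal}
\P_x(\zeta'>t)\le\E[e^{-x\Xi_t}]\qquad\text{with }\Xi_t>0\text{ almost surely, for }t>0.
\end{equation}
If $c>0$, take $\Xi_t=c\int_0^te^{\xi_s}ds$. If $\rho$ is stable, the formula for the non-explosion probability in \cite[Section 2.1]{PPS16} gives \eqref{eq:lethal} with $\Xi_t=\big((1-\alpha)c_0\int_0^te^{(1-\alpha)\xi_s}ds\big)^{1/(1-\alpha)}$.

\emph{Case $\gamma\le0$.} The function $\hat\kappa$ is lower semicontinuous and tends to $\infty$ at $-\infty$. So its infimum over $(-\infty,0]$ is attained at some $\lambda$. If $\lambda=0$, then $r\le q$ and extinction is certain. Otherwise $\sum_v(X_t^v)^\lambda$ is a nonnegative supermartingale, by the Many-to-One formula. It is almost surely bounded, so the loads stay bounded away from $0$.

By \eqref{eq:lethal}, $\E_y[N_1]\to0$ as $y\to\infty$. Choose $a$ such that $\E_y[N_1]\le1/2$ for $y>a$. The mean number of cells with load at most $a$ never exceeds $(x/a)^\lambda$, so
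$$\E_x[N_{n+1}]\le\tfrac12\E_x[N_n]+e^r(x/a)^\lambda .$$
Thus $\sup_n\E_x[N_n]<\infty$, and $\liminf_nN_n<\infty$ by Fatou's lemma. Almost surely, there is then an integer $j$ such that, for infinitely many $n$, the population at time $n$ has at most $j$ cells, all with load at least $1/j$. By \eqref{eq:lethal}, such a population dies out within one unit of time with a probability bounded below in terms of $j$. L\'evy's zero-one law gives almost sure extinction.

\emph{Case $\gamma>0$.} We embed a Galton--Watson process, as in \cite{Big77}. Since $\P(L_1<0)>0$, Cram\'er's theorem gives $t^{-1}\ln\P(L_t<0)\to\inf_{\lambda\le0}\hat\kappa(\lambda)$ along the integers. Fix $t$ with $e^{(r-q)t}\P(L_t<0)>1$.

As $x\to0$, the process $Y$ is alive at time $t$ with probability tending to $1$, and $Y_t/x\to e^{L_t}$ in probability. To see this, remove the jumps of size larger than $\eta$. The resulting process is at least $xe^{L_t}$ and has mean $x\E[e^{L_t}]\exp(t\int_0^\eta z\rho(dz))$. Moreover, the probability of a removed jump or of a killing before time $t$ is $O(x)$. It remains to let $x\to0$ and then $\eta\to0$.

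Hence, for small $x$, the mean number of cells with load at most $x$ at time $t$ exceeds $1$ under $\P_x$. By the monotonicity of \eqref{eq:sde} in its initial condition, this number is stochastically larger when the initial load is smaller than $x$. The cells with load at most $x$ at times $0,t,2t,\dots$ therefore dominate a supercritical Galton--Watson process, and $u(x)>0$. By Theorem \ref{thm:CM}, $u$ is positive on $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slow}]
Let $m=1-q/r$ and $R=R_{r+q}$, and let $Z_n$ be the size of generation $n$. The $n$-th iterate of $f\mapsto rRSf$, started from the constant $m$, is $1-\E_x[(1-m)^{Z_n}]$. It converges to $u$, because $q>0$ forces $Z_n\to\infty$ on survival. Write this iterate as $m-w_n$. Since $R(r+q+x^\beta)=1$, we have $w_0=0$ and
\begin{equation}\label{eq:wn}
w_{n+1}=R\Big(mx^\beta+2q\E[w_n(\Theta x)]+r\E\big[w_n(\Theta x)w_n((1-\Theta)x)\big]\Big).
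\end{equation}
In particular, $0\le w_n\le m$. We also have $R(x^\beta)\le x^\beta/(r+q-\gamma_0)$ and $2\E[\Theta^\beta]\le1$. If $w_n\le Cx^\beta$, the argument of $R$ in \eqref{eq:wn} is at most $(1+qC+rmC)x^\beta=(1+rC)x^\beta$. By induction, $w_n\le x^\beta/(q-\gamma_0)$ for all $n$.

So $\eta(x)=(m-u(x))/x^\beta$ is bounded. Let $n\to\infty$ in \eqref{eq:wn} and divide by $x^\beta$. We obtain
$$\eta(x)=\int_0^\infty e^{-(r+q)t}\,\E\Big[e^{\beta\xi_t}\exp\Big(-x^\beta\int_0^te^{\beta\xi_s}ds\Big)f(xe^{\xi_t})\Big]dt,$$
where $f(y)=m+2q\E[\Theta^\beta\eta(\Theta y)]+O(y^\beta\wedge1)$ and $\E[e^{\beta\xi_t}]=e^{\gamma_0t}$. By Fatou's lemma,
$$(r+q-\gamma_0)\limsup_{x\to0}\eta(x)\le m+2q\E[\Theta^\beta]\limsup_{x\to0}\eta(x),$$
and the reverse inequality holds for the lower limit. This gives the equivalent. The last assertion follows from the strict convexity of $\theta\mapsto\theta^\beta$.
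\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
We first work with $\rho=0$ and the death rate $x$. Let $\kappa_\theta=(\delta_\theta+\delta_{1-\theta})/2$, and let $p_t(x)=\P_x(N_t>0)$ for the sharing law $\kappa_\eps$, with $\eps<1/2$. This function is continuous in $(t,x)$.

\emph{Step 1: for some $g$ and $\eps$, the function $p_3$ is not convex.} Consider the Yule tree without deaths, and let $P_v$ be the product of the shares received along the ancestral line of a cell $v$. Take $x=zge^{-gt}$. The lethal events form a Poisson process on the tree, with intensity $zge^{-g(t-s)}P_v\,ds$ on the cell $v$. As $g\to\infty$, they concentrate after the last division before $t$. Hence
$$1-p_t(zge^{-gt})\longrightarrow\E\Big[\prod_v(1-e^{-zP_v})\Big],$$
where the product runs over the cells of the Yule tree at time $t$.

Now put $z=y/\eps^2$, let $\eps\to0$, and write $w=1-e^{-y}$. The factor of $v$ tends to $1$, $w$ or $0$ according to whether its line has received the share $\eps$ fewer than two times, exactly twice, or more often. The expectation tends to $f_2(t)$, where, by conditioning on the first division,
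$$f_j'=f_j(f_{j-1}-1),\qquad f_{-1}=0,\qquad f_0(0)=w,\qquad f_1(0)=f_2(0)=1.$$
With $\tau=1-e^{-t}$, we find $f_0=we^{-t}$, $f_1=e^{-t+w\tau}$ and
$$f_2=\exp\Big(-t+\frac{e^{w\tau}-1}w\Big)=e^{\tau-t}\Big(1+\frac{\tau^2}2y+\frac{\tau^2(3\tau^2+4\tau-6)}{24}y^2+O(y^3)\Big).$$
For $t=3$ we have $\tau>0.95$, and the coefficient of $y^2$ is positive. So $f_2$ is not concave in $y$. Since concavity is preserved by pointwise limits, the claim follows. We fix such $g$ and $\eps$, as well as $y_1,y_2>0$ with midpoint $\bar y$ such that $p_3(y_1)+p_3(y_2)<2p_3(\bar y)$.

\emph{Step 2: the two sharing laws.} For a large initial load $x$, let
$$\kappa=\Big(1-\frac1x\Big)\kappa_\eps+\frac1x\kappa_{\bar y/x},\qquad\tilde\kappa=\Big(1-\frac1x\Big)\kappa_\eps+\frac1{2x}\big(\kappa_{y_1/x}+\kappa_{y_2/x}\big).$$
Then $\kappa\preceq\tilde\kappa$ by Jensen's inequality. Call a division \emph{rare} if it uses the second component of the sharing law. We claim that, as $x\to\infty$,
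\begin{equation}\label{eq:rare}
x^2\P_x(N_3>0)\to p_3(\bar y),\qquad x^2\tilde\P_x(N_3>0)\to\tfrac12\big(p_3(y_1)+p_3(y_2)\big).
\end{equation}

A cell born with load at least $\eps^2x$ divides with probability $O(1/x)$, and it lives for one unit of time with exponentially small probability. Suppose that the first division is not rare. Up to exponentially unlikely events, a line that is alive at time $3$ must then have a rare second division, or a third division following two ordinary ones. Both events have probability $O(x^{-3})$.

The probability that the initial cell undergoes a rare division is $(1+o(1))x^{-2}$. Given this event, the time $s$ of the division tends to $0$ in probability. The heavier daughter has descendants at time $3$ with probability $o(1)$. The lighter one has load $\bar ye^{gs}$ under $\kappa$, and $y_1e^{gs}$ or $y_2e^{gs}$ with equal probabilities under $\tilde\kappa$. With probability $1-O(1/x)$, no rare division occurs in its progeny before time $3$. This proves \eqref{eq:rare}. We fix $x$ such that $\tilde\P_x(N_3>0)<\P_x(N_3>0)$.

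\emph{Step 3: stable jumps.} Remove the death rate, and let $\rho$ be stable with $c_0=1$ and index $\alpha$. For a cell that does not divide, $\E_x[e^{-\lambda X_t};t<\zeta]=e^{-xv_t(\lambda)}$ for $\lambda\geq 0$, where
$$v_t(\lambda)^{1-\alpha}=(\lambda^{1-\alpha}+1/g)e^{(1-\alpha)gt}-1/g .$$
For $\alpha=0$, this is the corresponding formula for the model of Steps 1 and 2.

Condition on the Yule tree up to time $3$ and on the shares. The probability that all cells of a given nonempty set are alive at time $3$ is $e^{-x\Lambda}$. Here $\Lambda$ is obtained by starting from $0$ at these cells, applying $v$ along the branches towards the root, and forming $\theta\lambda_1+(1-\theta)\lambda_2$ at the divisions, with $\lambda_i=0$ for a daughter that has no descendant in the set. It is continuous in $\alpha\in[0,1)$. By inclusion--exclusion and bounded convergence, so are $\P_x(N_3>0)$ and $\tilde\P_x(N_3>0)$. The strict inequality therefore persists for small $\alpha>0$.
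\end{proof}

\end{document}
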